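\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Exponential lower bound on the size of a quasirandom forcing set of multidimensional permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of $d$-dimensional permutations is forcing if a sequence of $d$-dimensional permutations must be quasirandom once the densities of the members of $S$ tend to their random values. Kure\v{c}ka proved that a forcing set of ordinary permutations, the case $d=2$, has at least four elements. We show that for every $d\ge2$, a forcing set has at least $\max\{5,2^{d-2}\}$ elements, whatever the orders of its members. The true growth is exponential, since we also construct forcing sets of size $O(d\,4^d)$. The bound $2^{d-2}$ holds even for sets that are forcing only among small perturbations of the uniform permuton, and we show that the minimum size of such a set is $2^{d+O(\log d)}$.
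\end{abstract}

\section{Introduction}
\label{sec:intro}

A large combinatorial structure is called \emph{quasirandom} when its small substructures appear with the same frequencies as in a random one. The subject began with the work on graphs by R\"odl~\cite{Rod86}, Thomason~\cite{Tho87}, and Chung, Graham and Wilson~\cite{ChuGW89}, which showed that two subgraph densities already control all the others. Cooper~\cite{Coo04} introduced quasirandom permutations. Kr\'al' and Pikhurko~\cite{KraP13} proved that they are characterized by the densities of the permutations of order four. In statistics, this is the existence of a consistent rank test for the independence of two random variables, and it goes back to Hoeffding~\cite{Hoe48} and Yanagimoto~\cite{Yan70}. We ask how many densities are needed, for two variables and for any larger number of them.

Let $d\ge2$ and write $[k]=\{1,\ldots,k\}$. A \emph{$d$-permutation of order $k$} is a map $\pi:[k]\to[k]^{d-1}$ each of whose coordinates is a bijection; we write $|\pi|=k$. We identify $\pi$ with the set of points $(i,\pi(i))\in[k]^d$, so $2$-permutations are ordinary permutations. Any $k$ points of $\R^d$, no two of which agree in a coordinate, \emph{induce} the $d$-permutation obtained by replacing coordinates with ranks. The \emph{density} $\den(\pi,\Pi)$ is the probability that a random set of $|\pi|$ points of $\Pi$ induces $\pi$. A sequence of $d$-permutations $\Pi_i$ with $|\Pi_i|\to\infty$ is \emph{quasirandom} if
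\begin{equation}
\label{eq:quasi}
\lim_{i\to\infty}\den(\pi,\Pi_i)=\frac{1}{|\pi|!^{\,d-1}}
\end{equation}
for every $\pi$. A set $S$ of $d$-permutations is \emph{forcing} if every such sequence that satisfies \eqref{eq:quasi} for all $\pi\in S$ is quasirandom.

For $d=2$, forcing sets of size eight were found by Bergsma and Dassios~\cite{BerD14} and by Chan et al.~\cite{ChaKNPSV20}, and one of size six by Crudele, Dukes and Noel~\cite{CruDN24}. Kure\v{c}ka~\cite{Kur22} proved that every forcing set has at least four elements, which is the best general bound recorded in the survey~\cite{BorFW26}. Kr\'al', Lee and Noel~\cite{KraLN24} proved that a forcing set of permutations of order four has at least five elements, and they conjectured that every forcing set has at least six. We know of no earlier lower bound for $d\ge3$. Our main result strengthens Kure\v{c}ka's theorem and extends it to all dimensions.

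\begin{theorem}
\label{thm:main}
For every $d\ge2$, every forcing set of $d$-permutations, of arbitrary orders, has at least $\max\{5,2^{d-2}\}$ elements.
\end{theorem}

The exponential growth is of the right kind.

\begin{theorem}
\label{thm:upper}
For every $d\ge2$, there is a forcing set of at most $24\,d\,4^d$ $d$-permutations.
\end{theorem}

Like the bound of~\cite{Kur22}, the bound $2^{d-2}$ comes from small perturbations of the uniform measure. It therefore applies to \emph{locally forcing} sets, which are only required to detect such perturbations (see Section~\ref{sec:prelim}). For them it is optimal up to a polynomial factor.

\begin{theorem}
\label{thm:local}
The minimum size of a locally forcing set of $d$-permutations is at least $2^{d-2}$ and at most $O(d^{6}2^d)$.
\end{theorem}

We do not determine the base of the exponential for forcing sets, which lies between $2$ and $4$, and for $d=2$ we do not reach the conjectured value six. We do show that a forcing set of ordinary permutations of a common order $k\notin\{4,6\}$ has at least eight elements.

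The perturbation arguments of~\cite{Kur22} use the gradients of the densities, and those of~\cite{ChaKNPSV20,KraLN24} add Hessians. This cannot give an unbounded lower bound, because a linear combination of $2^r$ densities can have vanishing derivatives of all orders below $r$. After the preliminaries in Section~\ref{sec:prelim}, we treat all orders at once in Section~\ref{sec:facet}. We move the perturbation close to a facet of the cube and then find a monotone direction along which the resulting equations become affine. In Section~\ref{sec:small}, we examine sets of at most seven permutations and complete the proof of Theorem~\ref{thm:main}. The two constructions are given in Sections~\ref{sec:upper} and~\ref{sec:local}.

\section{Preliminaries}
\label{sec:prelim}

All sets $S$ below are finite. For vectors $u,v$, we write $u\prec v$ if $u$ is smaller in every coordinate, and $[u,v]$ for the box between them. A \emph{chain} is a sequence increasing with respect to $\prec$. Points of $[0,1]^d$ are usually written as $z=(x,y)$ with $x\in[0,1]$ and $y\in[0,1]^{d-1}$.

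A \emph{permuton} is a Borel probability measure on $[0,1]^d$ with uniform one-dimensional marginals, and $\lambda$ denotes the Lebesgue measure. If $\mu$ is a probability measure with atomless marginals, then $\den(\pi,\mu)$ is the probability that $|\pi|$ independent points sampled from $\mu$ induce $\pi$. We call $\mu$ \emph{$S$-balanced} if $\den(\pi,\mu)=\den(\pi,\lambda)$ for all $\pi\in S$. Permutons are the limits of sequences of $d$-permutations, and they are determined by their densities~\cite{BorL24}. Hence $S$ is forcing if and only if $\lambda$ is the only $S$-balanced permuton. We say that $S$ is \emph{locally forcing} if, for some $\varepsilon>0$, the only $S$-balanced permuton of the form $(1+f)\lambda$ with $\|f\|_\infty\le\varepsilon$ is $\lambda$. Both properties are preserved by permuting or reversing coordinates.

Sort $k$ independent uniform points of $[0,1]$. For distinct $i_1,\ldots,i_r\in[k]$, let $b^k_{i_1,\ldots,i_r}$ be the joint density of the points of ranks $i_1,\ldots,i_r$. If $A=\{i_1<\cdots<i_r\}$, this density is supported on $x_1<\cdots<x_r$, where it equals
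\begin{equation}
\label{eq:beta}
b^k_A(x)=k!\,\beta_A(x)\,\frac{(1-x_r)^{k-i_r}}{(k-i_r)!},
\qquad
\beta_A(x)=\prod_{l=1}^r\frac{(x_l-x_{l-1})^{i_l-i_{l-1}-1}}{(i_l-i_{l-1}-1)!},
\end{equation}
with $x_0=0$ and $i_0=0$. The polynomials $\beta_A$ with $|A|=r$ are linearly independent.

A \emph{word} of order $k$ and length $r$ is a sequence $u=(u_1,\ldots,u_r)$ of vectors in $[k]^{d-1}$, called \emph{letters}, no two of which agree in a coordinate. For $y_1,\ldots,y_r\in[0,1]^{d-1}$, put
\[
q_u(y_1,\ldots,y_r)=\prod_{j=1}^{d-1}b^k_{u_{1,j},\ldots,u_{r,j}}(y_{1,j},\ldots,y_{r,j}).
\]
This function is supported on the \emph{chamber} of $u$, the set of tuples ordered as $u$ is in every coordinate. There it is a positive multiple of a monomial in $d-1$ groups of variables. The $j$-th group consists of the lengths of the $r+1$ gaps into which $y_{1,j},\ldots,y_{r,j}$ cut $[0,1]$, and the degree in each group is $k-r$. Distinct words with the same order and chamber give distinct monomials. The next lemma limits cancellation between different orders.

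\begin{lemma}
\label{lma:monomials}
Consider disjoint groups of variables, and let $\Sigma$ be the product of the sums of the groups.
\begin{enumerate}
\item[a)] Let $P_r,\ldots,P_k$ be polynomials such that $P_j$ is homogeneous of degree $j-r$ in each group. If $\sum_jP_j$ vanishes whenever the variables are positive and each group sums to one, then $\sum_j\Sigma^{k-j}P_j=0$. In particular, $\Sigma$ divides $P_k$.
\item[b)] If there are $e$ groups of $r+1$ variables each, then every non-zero multiple of $\Sigma$ has at least $(r+1)^e$ monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds because $\sum_j\Sigma^{k-j}P_j$ is homogeneous in each group. For b), regard the multiple as a polynomial in the first group. Its Newton polytope has an $r$-dimensional simplex as a Minkowski summand, so it has at least $r+1$ non-zero coefficients. Each of them is divisible by the sums of the other groups, and we conclude by induction on $e$.
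\end{proof}

For $\pi$ of order $k$ and $A=\{i_1<\cdots<i_r\}\subseteq[k]$, let $\pi_A$ be the word $(\pi(i_1),\ldots,\pi(i_r))$. For $f\in L^\infty([0,1]^d)$, define
\begin{equation}
\label{eq:Phi}
\Phi_\pi(f)=\sum_{\emptyset\ne A\subseteq[k]}\int b^k_A(x)\,q_{\pi_A}(y)\prod_{l=1}^{|A|}f(x_l,y_l)\,dx\,dy .
\end{equation}
We extend $\pi_A$, $q_u$ and $\Phi_\pi$ linearly to formal real linear combinations. If $\int f=0$ and $\|f\|_\infty<1$, then expanding the product of $1+f$ over the $k$ sampled points gives
\[
\den(\pi,(1+f)\lambda)=\den(\pi,\lambda)\,(1+\Phi_\pi(f)).
\]
Let $\iota$ be the $d$-permutation of order one, so that $\Phi_\iota(f)=\int f$, and put $S^+=S\cup\{\iota\}$.

A \emph{regular zero} of a finite list of polynomials is a common zero at which their derivatives are linearly independent. Regular zeros are \emph{stable} in the following sense. Suppose that lists of polynomials of bounded degree on a finite-dimensional space converge pointwise to a list with a regular zero $f$. Then their coefficients converge, and by the Implicit Function Theorem they eventually have regular zeros converging to $f$.

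\begin{lemma}
\label{lma:zero}
If the polynomials $\Phi_\pi$, $\pi\in S^+$, have regular zeros of arbitrarily small norm, then $S$ is not locally forcing.
\end{lemma}

\begin{proof}
Let $f$ be a regular zero of small norm. The sums of functions of one coordinate form a closed subspace $\mathcal A\subseteq L^\infty$ of infinite codimension. So there is $g$ in the common kernel of the derivatives at $f$ such that $g/(1+f)\notin\mathcal A$. By the Implicit Function Theorem, there is a smooth curve of zeros $f_t=f+tg+o(t)$. The derivative of $\log(1+f_t)$ at $t=0$ is not in $\mathcal A$, so $(1+f_t)\lambda$ is not a product measure for some arbitrarily small $t$. This probability measure is $S$-balanced. Applying to each coordinate its distribution function gives an $S$-balanced permuton different from $\lambda$, whose density is $1+O(\|f_t\|_\infty)$.
\end{proof}

\section{Perturbing the uniform permuton near a facet}
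\label{sec:facet}

In this section we fix a set $S$ with $|S|<2^{d-2}$ and show that it is not locally forcing. We first replace the polynomials $\Phi_\pi$ by homogeneous forms, and then we construct a regular zero of these forms one equation at a time.

Let $V_k$ be the space of linear combinations of the members of $S^+$ of order $k$. The \emph{type} of a non-zero $\omega\in V_k$ is the lexicographically smallest pair $(\max A,|A|)$ over all non-empty $A$ with $\omega_A\ne0$. If $\omega$ has type $(n,r)$, its \emph{leading form} is
\[
F_\omega(f)=\sum_{\max A=n,\ |A|=r}\ \int_{x_1<\cdots<x_r}\beta_A(x)\,q_{\omega_A}(y)\prod_{l=1}^rf(x_l,y_l)\,dx\,dy .
\]
The types define a filtration of $V_k$. Hence $V_k$ has a basis in which every non-trivial combination of elements of one type again has that type. Let $\mathcal B$ be the union of such bases over all $k$.

\begin{lemma}
\label{lma:leading}
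The forms $F_\omega$, $\omega\in\mathcal B$, are linearly independent. If they have a regular zero, then $S$ is not locally forcing.
\end{lemma}

\begin{proof}
A linear relation splits by degree, and then by the sets $A$ because the $\beta_A$ are independent. So it suffices to consider a relation among the elements of one type $(n,r)$. Let $\omega_k\in V_k$ be its part of order $k$. Then $\sum_kq_{(\omega_k)_A}=0$ for every $A$ with $\max A=n$ and $|A|=r$. Each $(\omega_k)_A$ involves fewer than $2^{d-1}$ words, so Lemma~\ref{lma:monomials}, applied on each chamber, shows that every $(\omega_k)_A$ is zero. Thus no $\omega_k$ has type $(n,r)$, and the relation is trivial.

Let $m$ exceed all the orders in $S^+$. For $0<\delta<1$, put $f_\delta(x,y)=\delta f(x/\delta^m,y)$ if $x\le\delta^m$, and $f_\delta(x,y)=0$ otherwise. By \eqref{eq:beta}, the summand of $\Phi_\omega(f_\delta)$ indexed by $A$ is $O(\delta^{m\max A+|A|})$, and for $\omega\in V_k$ of type $(n,r)$ we get
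\[
\lim_{\delta\to0}\delta^{-mn-r}\,\Phi_\omega(f_\delta)=\frac{k!}{(k-n)!}\,F_\omega(f).
\]
A regular zero of the leading forms remains regular on some finite-dimensional subspace. By stability, the polynomials $\Phi_\omega$, $\omega\in\mathcal B$, have regular zeros of norm $O(\delta)$, and Lemma~\ref{lma:zero} applies.
\end{proof}

For $n\ge2$, call a prefix $\pi_{[n]}$ of $\pi\in S$ \emph{critical} if another member of $S$ of the same order first differs from $\pi$ at position $n$. In a rooted tree with $\ell$ leaves, at most $2\ell-2$ vertices have a sibling. Hence there are at most $2|S|<2^{d-1}$ critical prefixes, and some vector in $\{\pm1\}^{d-1}$ is not the sign vector of $\pi(n)-\pi(n-1)$ for any of them. After reversing some coordinates, we may assume that \emph{no critical prefix satisfies $\pi(n-1)\prec\pi(n)$.}

If $\omega$ has type $(n,r)$ with $n\ge2$, then $\omega_{[n-1]}=0$, so every word appearing in $\omega_{[n]}$ is a critical prefix. Let $W=\bigoplus_rW_r$ be the span of the forms $F_\omega$, $\omega\in\mathcal B$, graded by degree. We conclude that every $G\in W_r$ is the integral over $x_1<\cdots<x_r$ of $\prod_lf(z_l)$ against a kernel
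\[
K_G(z_1,\ldots,z_r)=\sum_{|A|=r}\beta_A(x)\,q_A(y)
\]
with the following two properties.
\begin{enumerate}
\item[(i)] Each $q_A$ is a linear combination of the functions $q_{\pi_A}$ with $\pi\in S^+$.
\item[(ii)] If the two largest elements of $A$ are consecutive, then $q_A(y)=0$ whenever $y_{r-1}\prec y_r$.
\end{enumerate}

Let $\FF_a$ be the space of functions in $L^\infty([0,1]^d)$ that vanish for $x>a$. For $G\in W_r$, $g\in\FF_a$ and $y\in(0,1)^{d-1}$, define
\[
L_{G,a}(g,y)=\int_{x_1<\cdots<x_{r-1}<a}K_G(z_1,\ldots,z_{r-1},(a,y))\prod_{l<r}g(z_l)\,dz ,
\]
and extend this linearly to $G\in W$. All the forms in $W$ respond affinely to mass placed along a chain just to the right of $g$.

\begin{lemma}
\label{lma:affine}
Let $0<a<a'\le1$, let $y^1\prec\cdots\prec y^p$ be points of $(0,1)^{d-1}$, and let $t_1,\ldots,t_p\in\R$. There are functions $h_m\in\FF_{a'}$ such that, for all $G\in W$, $g\in\FF_a$ and $\tau\in\R$,
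\[
\lim_{m\to\infty}G(g+\tau h_m)=G(g)+\tau\sum_{j=1}^pt_jL_{G,a}(g,y^j).
\]
\end{lemma}

\begin{proof}
For large $m$, take disjoint intervals $I_1<\cdots<I_p$ in $(a,a+1/m)$, and let $B_j$ be the cube of side $1/m$ centred at $y^j$. Cut $I_j\times B_j$ into a grid of $m^d$ congruent cells, and let $h_{m,j}$ be the uniform probability density on the $m$ cells of the increasing diagonal. Put $h_m=\sum_jt_jh_{m,j}$.

Let $G\in W_r$ and expand $G(g+\tau h_m)$. In a non-zero term, the factors $h_m$ occupy the last variables. The terms with at most one such factor converge to the stated limit by dominated convergence. In every other term, both $z_{r-1}$ and $z_r$ are integrated against $h_m$. The kernel and $\|h_m\|_1$ are bounded, so the pairs lying in the same cell contribute $O(1/m)$. The other pairs satisfy $y_{r-1}\prec y_r$ and $x_r-x_{r-1}<1/m$. For them, $q_A=0$ by (ii) if the two largest elements of $A$ are consecutive, and $\beta_A=O(1/m)$ otherwise.
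\end{proof}

To use Lemma~\ref{lma:affine}, we must change one form while keeping the others fixed. The obstacle is that a form might be a sum of products of lower degree, which we rule out using Naslund's partition rank. A function of $r$ arguments is \emph{reducible} if it is a finite sum of products of two functions that depend on complementary non-empty sets of the arguments. For $r=1$, only the zero function is reducible. Naslund~\cite{Nas20} proved that, for $r\ge2$, a function on $[p]^r$ that is non-zero exactly on the diagonal is not a sum of fewer than $p$ such products.

For $G\in W_r$, let $T_{G,a}(v_1,\ldots,v_{r-1},y)$ be the coefficient of $\tau_1\cdots\tau_{r-1}$ in $L_{G,a}(\sum_l\tau_lv_l,y)$. We say that $G$ is \emph{degenerate at $a$} if $T_{G,a}$ is reducible on $\FF_a^{r-1}\times(\theta,1)^{d-1}$ for some $\theta\in(0,1)$. The forms degenerate at $a$ make up a subspace of $W_r$.

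\begin{lemma}
\label{lma:rank}
For every non-zero $G\in W_r$ and every $a'\in(0,1]$, there is $a\in(0,a')$ at which $G$ is not degenerate.
\end{lemma}

\begin{proof}
Suppose that $G$ is degenerate at every $a<a'$. For intervals $I_1<\cdots<I_{r-1}$ in $(0,a)$, substitute $v_l(x,y)=1_{I_l}(x)\psi_l(y)$ into $T_{G,a}$. The result is the reducible function
\[
\sum_A\Big(\int_{I_1\times\cdots\times I_{r-1}}\beta_A(x_1,\ldots,x_{r-1},a)\,dx\Big)\,R_A(\psi_1,\ldots,\psi_{r-1},y),
\]
where $R_A=\int q_A(y_1,\ldots,y_{r-1},y)\prod_{l<r}\psi_l(y_l)\,dy_l$. As $a$ and the intervals vary, the vectors of coefficients span the whole space, since the $\beta_A$ are linearly independent. Therefore each $R_A$ is reducible for $y\in(\theta,1)^{d-1}$ and some $\theta<1$. Fix $A$ with $q_A\ne0$. If $r=1$, then $R_A=q_A$ is a non-zero polynomial, which is a contradiction.

Let $r\ge2$. Say that $s\in\{\pm1\}^{d-1}$ \emph{splits} a word if its letters can be divided into two non-empty parts so that every letter of the second part minus every letter of the first has sign vector $s$. Any two divisions into non-empty parts separate a common pair of letters, so a word is split by at most one pair $\pm s$. There are $2^{d-2}>|S|$ such pairs. Hence some $s$ splits none of the words $\pi_A$, $\pi\in S$.

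Take open boxes $B_1,\ldots,B_p\subseteq(\theta,1)^{d-1}$ such that all vectors in $B_{j'}-B_j$ have sign vector $s$ when $j<j'$. By (i), $q_A$ vanishes on $B_{j_1}\times\cdots\times B_{j_r}$ unless $j_1=\cdots=j_r$. On the other hand, $q_A$ is a non-zero polynomial on some chamber, and every chamber meets $B_j^r$ in a non-empty open set. So there are functions $\psi^j_l$ supported in $B_j$ and points $y^j\in B_j$ with $R_A(\psi^j_1,\ldots,\psi^j_{r-1},y^j)\ne0$. Now $R_A(\psi^{j_1}_1,\ldots,\psi^{j_{r-1}}_{r-1},y^{j_r})$ is non-zero exactly on the diagonal of $[p]^r$. For large $p$, this contradicts Naslund's result.
\end{proof}

\begin{lemma}
\label{lma:induction}
Let $U=\bigoplus_rU_r$ with $U_r\subseteq W_r$, and let $a'\in(0,1]$. Then a basis of $U$, restricted to $\FF_{a'}$, has a regular zero.
\end{lemma}

\begin{proof}
We use induction on $\dim U$; the case $U=0$ is trivial. Let $r$ be the largest degree in $U$ and let $0\ne F\in U_r$. By Lemma~\ref{lma:rank}, $F$ is not degenerate at some $a<a'$. We fix this $a$ and omit it from $L$ and $T$. Write $U=N\oplus\R F$, where the graded subspace $N$ contains all the forms of $U$ of degree below $r$ and all the forms of $U_r$ degenerate at $a$.

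By induction, a basis of $N$ has a regular zero in $\FF_a$. Choose a subspace $E\subseteq\FF_a$ of dimension $\dim N$ on which the derivative at this zero is invertible. Let $Z$ be the non-empty set of those zeros $g\in\FF_a$ of $N$ at which the derivative restricted to $E$ is invertible. Let $\MM$ be the span of the functions
\[
(g,y)\mapsto L_G(g+e,y),\qquad G\in N,\ e\in E .
\]
The space $\MM$ has finite dimension. Its members have degree at most $r-1$ in $g$, and the part of degree $r-1$ of each is $L_G$ for some $G\in N\cap U_r$.

We claim that there are $g\in Z$, a chain $(y^j)$ and reals $t_j$ such that
\begin{equation}
\label{eq:claim}
\sum_jt_jM(g,y^j)=0\ \text{ for all }M\in\MM,
\qquad
\sum_jt_jL_F(g,y^j)=1 .
\end{equation}
Suppose not. Choose $g_0\in Z$, a chain $y^1\prec\cdots\prec y^p$ and $M_1,\ldots,M_p\in\MM$ so that the matrix $(M_i(g_0,y^j))$ is invertible and $p\ge0$ is as large as possible. Let $\theta<1$ exceed all the coordinates of the chain. For $g$ near $g_0$, define smooth functions $c_i(g)$ by requiring that
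\begin{equation}
\label{eq:relation}
L_F(g,y)=\sum_{i=1}^pc_i(g)M_i(g,y)
\end{equation}
for $y=y^1,\ldots,y^p$. Let $g\in Z$ be near $g_0$ and let $y^{p+1}\in(\theta,1)^{d-1}$. There is a unique vector $t$ with $t_{p+1}=1$ such that $\sum_jt_jM_i(g,y^j)=0$ for all $i\le p$. By the maximality of $p$, the same holds for every $M\in\MM$. Since the claim fails, it also holds for $L_F$. Hence \eqref{eq:relation} is true for all $g\in Z$ near $g_0$ and all $y\in(\theta,1)^{d-1}$.

By the Implicit Function Theorem, there is a smooth map $\varphi$ from a neighbourhood of $0$ in $\FF_a$ to $E$ such that $\varphi(0)=0$ and $g_0+v+\varphi(v)\in Z$. Substitute this point into \eqref{eq:relation} and expand in the coordinates of $\varphi(v)$. We obtain an identity $\sum_\ell\alpha_\ell(v)P_\ell(v,y)=0$, in which the $\alpha_\ell$ are smooth scalar functions, the $P_\ell$ are polynomials in $v$, and
\[
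\sum_\ell\alpha_\ell(0)P_\ell(v,y)=L_F(g_0+v,y)-\sum_ic_i(g_0)M_i(g_0+v,y).
\]
Differentiate the identity at $v=0$ in directions $v_1,\ldots,v_{r-1}$. The terms in which some derivative falls on $\alpha_\ell$ are reducible. The other terms add up to $T_{F-G}(v_1,\ldots,v_{r-1},y)$ for some $G\in N\cap U_r$. So $F-G$ is degenerate at $a$, and therefore $F\in N$. This contradiction proves the claim.

Apply Lemma~\ref{lma:affine} to the data in \eqref{eq:claim}, and consider $G(g+e+\tau h_m)$ as a polynomial in $(e,\tau)\in E\times\R$. For $G\in N$ it converges to $G(g+e)$. For $G=F$ it converges to $F(g+e)+\tau\sum_jt_jL_F(g+e,y^j)$. The limiting system vanishes at $(0,-F(g))$, where its Jacobian is block triangular and invertible. Stability gives the required regular zero.
\end{proof}

Lemma~\ref{lma:induction} with $U=W$ and Lemma~\ref{lma:leading} yield the result of this section.

\begin{theorem}
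\label{thm:exp}
Every locally forcing set of $d$-permutations has at least $2^{d-2}$ elements.
\end{theorem}

\section{Sets of at most seven permutations}
\label{sec:small}

In this section we handle small dimensions, where second derivatives suffice. Short combinations with vanishing gradient are numerous; see~\cite{CruDN24,CooD26}. We avoid classifying them by using rapidly oscillating perturbations, as in the Goh and generalized Legendre conditions of optimal control~\cite[Chapter~20]{AgrS04}.

Let $Q_\omega$ be the quadratic part of $\Phi_\omega$. The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. We use the following result~\cite[Section~20.2]{AgrS04}: if every non-trivial linear combination of $m$ quadratic forms on a finite-dimensional real space has index at least $m$, then the forms have a regular zero.

\begin{lemma}
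\label{lma:index}
If $S$ is forcing, then there is a non-zero combination $\omega$ of members of $S^+$ such that $\Phi_\omega$ has no linear part and $Q_\omega$ has finite index.
\end{lemma}

\begin{proof}
Let $\omega_1,\ldots,\omega_n$ be a basis of the space of all combinations such that $\omega_1,\ldots,\omega_m$ span those with no linear part. Let $H$ be the common kernel of all the linear parts. If the lemma fails, then every non-trivial combination of $Q_{\omega_1},\ldots,Q_{\omega_m}$ has infinite index on $H$. By compactness of the unit sphere of $\R^m$, all these combinations have index at least $m$ on one finite-dimensional subspace of $H$. So these $m$ forms have a regular zero in $H$. It remains regular when we add the linear parts of $\Phi_{\omega_i}$, $i>m$, to the list. The whole list is the limit as $\delta\to0$ of $\delta^{-2}\Phi_{\omega_i}(\delta f)$ for $i\le m$ and $\delta^{-1}\Phi_{\omega_i}(\delta f)$ for $i>m$. Stability and Lemma~\ref{lma:zero} show that $S$ is not forcing.
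\end{proof}

From now on, $\omega_k$ denotes the part of $\omega$ of order $k$. Put
\[
K^+(z,z')=\sum_k\sum_{i<i'}b^k_{i,i'}(x,x')\,q_{(\omega_k)_{\{i,i'\}}}(y,y'),
\qquad K^-(z,z')=K^+(z',z),
\]
where $b^k_{i,i'}$ stands for the polynomial in \eqref{eq:beta}. The symmetric kernel $K$ of $2Q_\omega$ equals $K^+$ for $x<x'$ and $K^-$ for $x>x'$.

\begin{lemma}
\label{lma:goh}
Suppose that $Q_\omega$ has finite index. Then $K^+=K^-$ for $x=x'$. If, in addition, all the functions $q_{(\omega_k)_{\{i,i'\}}}(y,y')$ are $O(|y-y'|)$, then $K^+=K^-$ identically.
\end{lemma}

\begin{proof}
Assume that $K^+\ne K^-$. Expand $K^+-K^-$ in powers of $x'-x$, and let $\Lambda(x;y,y')(x'-x)^e/e!$ be the first non-zero term. For a bounded complex function $\psi$, put
\[
\Lambda_\psi(x)=\iint\Lambda(x;y,y')\psi(y)\overline{\psi(y')}\,dy\,dy'.
\]
Let $f(x,y)=\chi(x)\exp(\mathrm i\xi x)\psi(y)$, where $\chi$ is real, smooth and compactly supported in $(0,1)$. Integration by parts in $x'$ gives
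\[
\iint K(z,z')f(z)\overline{f(z')}\,dz\,dz'=(\mathrm i\xi)^{-e-1}\int\chi^2\Lambda_\psi\,dx+O(|\xi|^{-e-2})
\]
as $\xi\to\pm\infty$. The cross term of two such functions whose factors $\chi$ have disjoint supports decays faster than any power of $|\xi|$. The left side is a Hermitian form with the same finite index as $Q_\omega$, and any interval contains arbitrarily many disjoint supports. It follows that $(\pm\mathrm i)^{-e-1}\Lambda_\psi(x)\ge0$ for both signs and for all $x$ and $\psi$.

If $e$ were even, this would force $\Lambda=0$. So $e$ is odd, which proves the first statement, and the kernel $\Lambda(x;\cdot,\cdot)$ is semidefinite. Under the additional assumption, its average over $B\times B$ tends to zero as a cube $B$ shrinks. By the Cauchy--Schwarz inequality, so does its average over $B\times B'$ for any two shrinking cubes. Hence $\Lambda=0$, a contradiction.
\end{proof}

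\begin{theorem}
\label{thm:small}
Let $S$ be a forcing set of $d$-permutations.
\begin{enumerate}
\item[a)] If $d=2$, then $|S|\ge5$.
\item[b)] If $d\ge3$, then $|S|\ge8$.
\item[c)] If $d=2$ and all members of $S$ have the same order $k\notin\{4,6\}$, then $|S|\ge8$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be a counterexample to one of the statements that is minimal under inclusion. Then $|S|\le7$. The densities of the $d$-permutations of any given order sum to one, so $S$ does not contain all of them. Take $\omega$ from Lemma~\ref{lma:index}.

We first show that every $(\omega_k)_{\{i,i+1\}}$ is \emph{symmetric}, that is, invariant under exchanging the two letters. Fix a chamber. The first part of Lemma~\ref{lma:goh} gives an identity $\sum_kJ_k=0$ on it, where $J_k$ is the contribution of $\omega_k$ to $K^+-K^-$ at $x=x'$. The polynomial $J_k$ is homogeneous of degree $k-2$ in $(x_0,x_1)=(x,1-x)$ and in each of the $d-1$ groups of three gaps. Call the coefficient of $x_0^{i-1}x_1^{k-1-i}$ the \emph{$i$-th row} of $J_k$. We must show that all rows vanish. Each permutation of order $k$ contributes at most one monomial to each row.

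Suppose that $k$ is the largest order with $J_k\ne0$. By Lemma~\ref{lma:monomials}, a non-zero row of $J_k$ has at least $3^{d-1}$ monomials, and $J_{k'}\ne0$ for some $k'<k$. This is impossible in the cases b) and c). In the case a), $S$ must consist of three permutations of order $k$ and one of order $k'$. Writing $g_0,g_1,g_2$ for the gaps, we have
\[
J_k=-\big((x_0+x_1)(g_0+g_1+g_2)\big)^{k-k'}J_{k'} .
\]
The rows $M_1,\ldots,M_{k'-1}$ of $J_{k'}$ are non-zero multiples of distinct monomials. The first row of $J_k$ has at most three monomials, so $k=k'+1$. If $k'\ge3$, then the second row is $-(g_0+g_1+g_2)(M_1+M_2)$, which has at least four monomials. So $k=3$, and both rows equal the same non-zero multiple of $g_0+g_1+g_2$. Each of the three permutations $\pi$ supplies one of these monomials to the $i$-th row, with a sign determined by its coefficient in $\omega$ and by $\sgn(\pi(i+1)-\pi(i))$. Thus all three are monotone, which is impossible. This proves the symmetry.

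It follows that $(\omega_k)_{\{i\}}=(\omega_k)_{\{i+1\}}$. In other words, the total coefficient of the terms of $\omega_k$ containing a given point of $[k]^d$ does not depend on the first coordinate of the point. The same argument applies to each coordinate, so this total is a constant $\gamma_k$. For $k\ge2$, regard $(\omega_k)_{\{i,i+1\}}$ as a graph on $[k]^{d-1}$ with non-zero edge weights. Every vertex has weighted degree $\gamma_k$. Each edge requires two members of $S$, so there are at most three edges.

If $\gamma_k\ne0$, such a graph is a perfect matching or a spanning triangle. Hence $(d,k)$ is one of $(2,2)$, $(2,3)$, $(3,2)$, $(2,4)$ and $(2,6)$. In the first three cases, $S$ contains all $d$-permutations of order $k$. In the last two, we are in the case a), and $S$ consists of four permutations of order four. Such a set is not forcing by~\cite[Theorem~1]{KraLN24}. Thus $\gamma_k=0$. The graph then has no leaf, and it cannot be a triangle, so it has no edges.

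Applying this to every coordinate, we see that no word with a non-zero coefficient in any $(\omega_k)_{\{i,i'\}}$ has two letters differing by one in some coordinate. So the second part of Lemma~\ref{lma:goh} applies, with any coordinate in the role of $x$. Consequently $K$ is given almost everywhere by a single symmetric polynomial.

Next observe that a non-zero combination $\omega'$ of permutations of one order has at least $2^{r+1}$ terms if $\omega'_A=0$ whenever $|A|\le r$; for $A=\emptyset$ this means that its coefficients sum to zero. Indeed, two of its terms differ at some position, and the terms with a given letter at that position satisfy the hypothesis with $r-1$. So each non-zero $\omega_k$ with $k\ge2$ has at least four terms. Since $|S|\le7$ and $\omega$ is not a multiple of $\iota$, there is exactly one such $k$. Moreover, $(\omega_k)_A\ne0$ for some $A=\{i,i+g\}$. Choose $A$ with $g$ minimal and put $q=q_{(\omega_k)_A}$.

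Since $K^+$ is a polynomial, so is $q$. Dividing the identity $K^+=K^-$ by $(x'-x)^{g-1}$ and setting $x'=x$ gives $q(y',y)=(-1)^{g-1}q(y,y')$. Thus $(\omega_k)_A$ is symmetric or antisymmetric. As above, it is supported on a graph with at most three edges and no leaf, and the symmetric case is impossible. So it is a circulation around a triangle. Integrating out all coordinates of $y$ and $y'$ but one, we find $j_1<j_2<j_3$ such that the polynomial
\[
P(y,y')=b^k_{j_1,j_2}(y,y')+b^k_{j_2,j_3}(y,y')-b^k_{j_1,j_3}(y,y')
\]
in two real variables is antisymmetric. Its homogeneous part of lowest degree is a multiple of $y^{j_1-1}(y'-y)^{j_2-j_1-1}$, so $j_1=1$ and $j_2-j_1$ is even. Expanding at $(1,1)$ similarly shows that $j_3=k$ and $j_3-j_2$ is even. The third term of $P$ is then antisymmetric, while the first two vanish at $(0,1)$ and are negative at $(1,0)$. Hence $P(0,1)+P(1,0)<0$, a contradiction.
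\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A forcing set is locally forcing, so it has at least $2^{d-2}$ elements by Theorem~\ref{thm:exp}. It has at least five elements by Theorem~\ref{thm:small}.
\end{proof}

\section{Constructing a forcing set}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We use the identity behind Lehmann's two-sample test~\cite{Leh51}. Sample two points from each of two continuous distribution functions $G$ and $H$, independently. The probability that one pair lies entirely below the other is
\begin{equation}
\label{eq:lehmann}
\frac13+\int(G-H)^2\,d(G+H).
\end{equation}

A \emph{copy} of a $d$-permutation $\sigma$ is a set of points of $(0,1)^d$ inducing $\sigma$. It cuts each axis into $|\sigma|+1$ gaps. Fix a coordinate $i$, a run of $\ell$ consecutive gaps in this coordinate, and an ordered pair of distinct gaps in every other coordinate. These choices assign to each copy two boxes $R$ and $R'$, whose common $i$-th side is the union of the run. The corresponding \emph{test} $T$ is the set of $d$-permutations induced by a copy of $\sigma$, two points of $R$ and two points of $R'$. Counting the possible orders of the four points, up to exchanges within the pairs, gives
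\[
|T|\le\ell(\ell+1)(\ell+2)(\ell+3)\,4^{d-2}.
\]

\begin{lemma}
\label{lma:test}
If a permuton $\mu$ is $T$-balanced, then for every copy of $\sigma$ in the support of $\mu$ and every $t$,
\[
\mu(R\cap\{z_i\le t\})\,\mu(R')=\mu(R'\cap\{z_i\le t\})\,\mu(R).
\]
\end{lemma}

\begin{proof}
Sample $|\sigma|+4$ points. Let $\mathcal E$ be the event that the first $|\sigma|$ form a copy of $\sigma$, the next two lie in $R$ and the last two lie in $R'$. Let $\mathcal E'$ be the event that, in addition, one of the two pairs lies below the other in coordinate $i$. Then $\mathbb P(\mathcal E')-\mathbb P(\mathcal E)/3$ is a linear combination of the densities of the members of $T$. It vanishes for $\lambda$, and hence for $\mu$. By \eqref{eq:lehmann}, the identity holds for almost every copy. Both sides are continuous in the copy, so it holds for every copy in the support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
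For a chain $p_1\prec\cdots\prec p_d$, put $p_{d+1}=(1,\ldots,1)$ and
\[
C_j=\{z:\ 0<z_j<p_{1,j}\ \text{ and }\ p_{j,l}<z_l<p_{j+1,l}\text{ for all }l\ne j\}.
\]
We use two tests for each coordinate $i$.
\begin{itemize}
\item In $T_i$, the copy consists of such a chain and of points $r_j\in C_j$ for $j\ne i$. The box $R$ has sides $[0,r_{j,j}]$ for $j\ne i$ and $i$-th side $[0,p_{1,i}]$, and $R'=C_i$. Here $\ell=1$.
\item In $T'_i$, the copy is a pair $u\prec v$. The boxes are $R(u)=\{z:z_j\le u_j\text{ for }j\ne i\}$ and $R'(v)=\{z:z_j\ge v_j\text{ for }j\ne i\}$. Here $\ell=3$.
\end{itemize}
The union $S$ of these tests has at most $d(24+360)4^{d-2}=24\,d\,4^d$ elements. Let $\mu$ be an $S$-balanced permuton and put $F(t)=\mu([0,t])$. Fix $\tau\in T_1$ having a point below all its other points. Consider a copy of $\tau$ in the support of $\mu$. It contains a chain $p_1,\ldots,p_d$, a point $r_j$ in every $C_j$, and the lowest point $o$.

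We first find a box on which $\mu$ is a product measure. Let $G_j$ be the distribution function of the $j$-th coordinate under $\mu$ conditioned on $C_j$. Let $E_j$ be its support and $b_j=\max E_j$. Then $o\prec b$, so $F(b)>0$. For $t\in\prod_jE_j$, Lemma~\ref{lma:test} for $T_i$ and continuity show that $F(t)$ is $G_i(t_i)$ times the value of $F$ at the point obtained by replacing $t_i$ with $b_i$. Hence $F(t)=F(b)\prod_jG_j(t_j)$. By monotonicity, this extends to all $t\in[0,b]$, so $\mu$ is a product on $[0,b]$.

Among the boxes $[0,b']\supseteq[0,b]$ on which $\mu$ is a product, choose one of the largest measure; it exists by compactness. Let $P$ be the support of this product measure and let $[a,c]$ be the smallest box containing $P$. Note that $o,b\in P$. The factors have no atoms, so the set $P^\circ=\{u\in P:a\prec u\prec c\}$ is dense in $P$, and any two of its points have a strict upper bound and a strict lower bound in it.

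By Lemma~\ref{lma:test} for $T_i'$, the $i$-th coordinate has one and the same distribution function $H_i$ on all the boxes $R(u)$ and $R'(v)$ with $u,v\in P^\circ$. By continuity, this includes $R'(a)$, and
\[
\mu(R(u)\cap\{z_i\le t\})=H_i(t)\,\mu(R(u))\qquad\text{for all }u\in P .
\]
Taking $t=c_i$ shows that $\mu(R(u))$ is proportional to the product of the distribution functions of the factors $j\ne i$. By monotonicity again, $\mu$ is a product on $R(c)$. The maximal choice now gives $\mu(R(c))=\mu([a,c])$, so $H_i$ is concentrated on $[a_i,c_i]$. Applied to $R'(a)$, this says that for every $i$,
\begin{equation}
\label{eq:block}
\text{almost every $z$ with $z_j\ge a_j$ for all $j\ne i$ satisfies $a_i\le z_i\le c_i$.}
\end{equation}
Call a box $[a,c]$ obtained in this way a \emph{block}. Since $o\in P$ is the lowest point of our copy of $\tau$, the whole copy lies in the block by \eqref{eq:block}.

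Suppose that the intersection of two blocks $[a,c]$ and $[a',c']$ has positive measure. If $a'_i<a_i$, then the product structure on $[a',c']$ gives positive measure to the points with $z_i<a_i$ and $z_j\ge a_j$ for $j\ne i$, contrary to \eqref{eq:block}. So $a=a'$, and then $c=c'$ by \eqref{eq:block}. Thus distinct blocks are disjoint up to null sets. If $m_1,m_2,\ldots$ are their measures, then $\sum_nm_n\le1$ and
\[
\den(\tau,\lambda)=\den(\tau,\mu)=\sum_nm_n^{|\tau|}\den(\tau,\lambda).
\]
Hence one block has measure one. So $\mu$ is a product measure with uniform marginals, that is, $\mu=\lambda$.
\end{proof}

\section{Constructing a locally forcing set}
\label{sec:local}

In this section we prove the upper bound in Theorem~\ref{thm:local}; the lower bound is Theorem~\ref{thm:exp}. The factor $4^d$ in the previous section arose because two pairs of points were oriented independently. Near $\lambda$, it is enough to keep the orientations that almost agree.

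Put $D=d-1$ and $k=4D+5$. For $s,s'\in\{\pm1\}^D$, let $e(s,s')$ be $1/2$ if $s=s'$, let it be $1/(2D)$ if they differ in exactly one place, and let it be $0$ otherwise. For $J\subseteq[D]$, the character $\chi_J(s)=\prod_{j\in J}s_j$ is an eigenvector of this matrix with eigenvalue $1-|J|/D$.

Fix a coordinate $i$ and write points as $(w,t)$, where $t$ is the $i$-th coordinate and $w\in[0,1]^D$. Consider a chain of $4D+1$ points whose first and last points have $w$-parts $u$ and $v$. Add four points $(w_l,t_l)$ with $w_1,w_2\prec u$ and $v\prec w_3,w_4$, and let $s$ and $s'$ be the sign vectors of $w_2-w_1$ and $w_4-w_3$. Let $S_i$ be the set of $d$-permutations induced by such configurations with $e(s,s')\ne0$, and put $S=\bigcup_iS_i$. Then $|S|\le d^2k^42^{D}=O(d^62^d)$.

Let $\mu$ be an $S$-balanced permuton whose density, also denoted by $\mu$, lies between $1-\varepsilon$ and $1+\varepsilon$. All implicit constants below depend only on $d$. We work on the following probability space. In each of $D$ coordinates, sort $k$ independent uniform numbers. Let $u$, $c$ and $v$ be the vectors of the third smallest, the median and the third largest numbers, and let $t$ be an independent uniform number. The symbols $\E$ and $\|\cdot\|_2$ refer to this space.

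For bounded functions $\alpha,\beta$ on $[0,1]^D$, let $\alpha^-$ be the mean of $\alpha$ over $[0,u]$. Let $[\alpha,\beta]^-_s$ be the mean of $\alpha(w)\beta(w')$ over the pairs in $[0,u]$ for which $w'-w$ has sign vector $s$. Define $\alpha^+$ and $[\alpha,\beta]^+_s$ in the same way using $[v,1]$. The average of $[\alpha,\beta]^\pm_s$ over $s$ is $\alpha^\pm\beta^\pm$.

\begin{lemma}
\label{lma:hardy}
Both $[\alpha,\beta]^\pm_s$ and $[\beta,\alpha]^\pm_s$ have $L^2$-norm $O(\|\alpha^\pm\|_2\|\beta\|_\infty)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $[\alpha,\beta]^-_s$. Put $A(w)=\int_{[0,w]}\alpha$. For fixed $w'$, the integral over $w$ is a signed sum of values of $A$ at points whose coordinates are taken from $w'$ and $u$. Hence
\[
\vol([0,u])\,\big|[\alpha,\beta]_s^-\big|=O\Big(\|\beta\|_\infty\sum_{J\subseteq[D]}(H_J|A|)(u)\Big),
\]
where $H_J$ averages over $[0,u_j]$ in the coordinates $j\in J$. The density of $u$ is proportional to $\vol([0,u])^2\prod_j(1-u_j)^{k-3}$. By Hardy's inequality, $H_J$ is bounded on $L^2$ with the decreasing weight $\prod_j(1-u_j)^{k-3}$, and the lemma follows.
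\end{proof}

Define
\[
\nu(w)=\int_0^1\mu(w,t')\,dt',
\qquad
\gamma(w)=\int_0^t\mu(w,t')\,dt'-G_i(t)\nu(w),
\]
where $G_i(t)$ is chosen so that $\E[\gamma^-\mid t]=0$. Then $G_i(0)=0$, $G_i(1)=1$ and $G_i'=1+O(\varepsilon)$. Also $\nu=1+O(\varepsilon)$ and $\gamma=O(\varepsilon)$. Let $M^2$ be the sum of $\|\gamma^-\|_2^2+\|\gamma^+\|_2^2$ over the $d$ choices of $i$. Our aim is to show that $M=0$.

\begin{lemma}
\label{lma:marginal}
For every $i$ and $s$, we have $\|[\nu,\nu]^\pm_s-(\nu^\pm)^2\|_2=O(M)$.
\end{lemma}

\begin{proof}
Let $p\in[0,1]^d$ have independent coordinates distributed as $u_1$. Put $\psi(p)=\mu([0,p])/\prod_jG_j(p_j)$, and let $\psi_j(p)$ be the value of $\psi$ after $p_j$ is replaced with $1$. Then $\psi-\psi_i=O(|\gamma^-|/t)$, evaluated at $(u,t)=p$. The density of $p_i$ is $O(p_i^2)$, so $\|\psi-\psi_i\|_2=O(M)$, and this holds for every $i$. By the Efron--Stein inequality~\cite{EfrS81}, the variance of $\psi$ is at most $\sum_j\|\psi-\psi_j\|_2^2$. Hence $\|\psi_i-\kappa\|_2=O(M)$, where $\kappa=1+O(\varepsilon)$ is the mean of $\psi$.

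In other words, the function $\zeta(w)=\kappa\prod_{j\ne i}G_j'(w_j)$ satisfies $\|(\nu-\zeta)^-\|_2=O(M)$. Since $\zeta$ is a product, $[\zeta,\zeta]^-_s=(\zeta^-)^2$ for every $s$. Lemma~\ref{lma:hardy} gives the statement for the minus sign. Reversing all the coordinates gives the other one.
\end{proof}

Put $\gamma^\pm_J=2^{-D}\sum_s\chi_J(s)[\gamma,1]^\pm_s$, so that $\gamma_\emptyset^\pm=\gamma^\pm$, and let
\[
Y=(\gamma^-)^2+(\gamma^+)^2-2\sum_{J\subseteq[D]}(-1)^{|J|}\Big(1-\frac{|J|}{D}\Big)\gamma^-_J\gamma^+_J .
\]

\begin{lemma}
\label{lma:coercive}
We have $\E Y\ge\big(\|\gamma^-\|_2^2+\|\gamma^+\|_2^2\big)/(2D^2)$.
\end{lemma}

\begin{proof}
Let $n=2D+2$, and let $U_1<\cdots<U_n$ be sorted uniform numbers. For a bounded function $\alpha$ on $[0,1]$ with $A(x)=\int_0^x\alpha$, integration by parts gives
\[
\frac12\E[\alpha(U_1)-\alpha(U_2)]=\binom n2\int_0^1A(x)(2-nx)(1-x)^{n-3}\,dx=\E\Big[\frac{A(U_3)}{U_3}\,\eta(U_3)\Big],
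\]
where $\eta(x)=(2/x-n)/(n-2)$. From $\E U_3^{-1}=n/2$ and $\E U_3^{-2}=\binom n2$ we get $\E\eta(U_3)=0$ and $\E\eta(U_3)^2=n/(n-2)=1+1/D$.

Now condition on $c$ and $t$. Then $u$ and $v$ are independent, and in coordinate $j$ there are $n$ uniform numbers below $c_j$. Let $a^\pm_J$ be the conditional mean of $\gamma^\pm_J$, and let $\sigma_\pm^2$ be the conditional variance of $\gamma^\pm$. Applying the identity above in each coordinate of $J$ shows that $a_J^-$ is the conditional mean of $\gamma^-\prod_{j\in J}\eta(u_j/c_j)$. These products are orthogonal, so Bessel's inequality and symmetry give
\[
\sum_{J\ne\emptyset}(1+1/D)^{-|J|}(a^\pm_J)^2\le\sigma_\pm^2 .
\]
For $J\ne\emptyset$ we have $(1-|J|/D)(1+1/D)^{|J|}\le1-D^{-2}$. Therefore
\[
\E[Y\mid c,t]\ge(a^-_\emptyset-a^+_\emptyset)^2+D^{-2}(\sigma_-^2+\sigma_+^2)\ge D^{-2}\,\E[(\gamma^--\gamma^+)^2\mid c,t].
\]

It remains to bound the correlation of $\gamma^-$ and $\gamma^+$ for fixed $t$, which is a known computation for order statistics~\cite{SzeM85}. The vectors $u$ and $1-v$ are exchangeable, so the operator taking $\phi$ to $\E[\phi(u)\mid 1-v]$ is self-adjoint. Since $\E[u_j^m\mid v]=v_j^m\prod_{l<m}\frac{3+l}{k-2+l}$, it is triangular on polynomials, and its norm on functions of mean zero is $3/(k-2)<1/2$. As $\E[\gamma^-\mid t]=0$, we obtain $\E(\gamma^--\gamma^+)^2\ge(\|\gamma^-\|_2^2+\|\gamma^+\|_2^2)/2$.
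\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Sample $k$ labelled points from $\mu$. If they form a configuration from the definition of $S_i$, assign to them the value
\[
e(s,s')\,(1_{t_1\le t}-1_{t_3\le t})(1_{t_2\le t}-1_{t_4\le t}),
\]
where $t$ is the $i$-th coordinate of a uniformly chosen point of the chain. Otherwise assign zero. The expected value is a linear combination of the densities of the members of $S_i$. It vanishes for $\lambda$, and hence for $\mu$. Subtract $G_i(t)$ from each indicator and integrate out the four points outside the chain. This gives $\E[\rho X]=0$, where the factor $\rho=1+O(\varepsilon)$ comes from the density of $\mu$ at the points of the chain, and
\begin{align*}
X=2^{-D}\sum_{s,s'}e(s,s')\Big(&[\gamma,\gamma]^-_s[\nu,\nu]^+_{s'}+[\nu,\nu]^-_s[\gamma,\gamma]^+_{s'}\\
&-[\gamma,\nu]^-_s[\nu,\gamma]^+_{s'}-[\nu,\gamma]^-_s[\gamma,\nu]^+_{s'}\Big).
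\end{align*}

We compare $X$ with $Y$. By Lemma~\ref{lma:hardy}, $\|[\gamma,\gamma]_s^\pm\|_2=O(\varepsilon M)$. So, by Lemma~\ref{lma:marginal}, replacing each $[\nu,\nu]^\pm$ with $(\nu^\pm)^2$ changes $X$ by $O(\varepsilon M^2)$ in $L^1$. The first two terms then sum to $(1+O(\varepsilon))((\gamma^-)^2+(\gamma^+)^2)$. In the last two terms, Lemma~\ref{lma:hardy} allows us to replace $\nu$ with $1$ at the same cost. Since $[1,\gamma]^\pm_s=[\gamma,1]^\pm_{-s}$, expanding in the characters $\chi_J$ turns them into the last term of $Y$.

Hence $\E|X-Y|=O(\varepsilon M^2)$. Lemma~\ref{lma:hardy} also gives $\E|Y|=O(M^2)$, so $\E[\rho X]=0$ implies $\E Y=O(\varepsilon M^2)$. Summing over $i$ and using Lemma~\ref{lma:coercive}, we get $M^2=O(\varepsilon M^2)$. Thus $M=0$ if $\varepsilon$ is small enough. Then $\gamma$ vanishes almost everywhere for each $i$, so every coordinate is independent of the others under $\mu$, and $\mu=\lambda$. The set $S$ is therefore locally forcing.
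\end{proof}

\end{document}
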